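# Bond disorder forces a diverging correlation length in the N-color Ashkin-Teller model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Random bonds remove the latent heat of a two-dimensional first-order transition, but this alone does not produce a critical point. For the disordered three-color Ashkin-Teller model, the evidence for criticality has been numerical or field theoretical. We give a proof for any number of colors and arbitrarily weak bounded disorder, in the regime where each color remains ferromagnetic when the others are frozen. There is a single sharp transition, at which the inverse correlation length and the interface tension both vanish continuously. The averaged correlation length grows at least as $t^{-1/2}/\ln(1/t)$ at distance $t$ from the transition, and finite-size scaling of the magnetization requires $\nu\ge1$. The proof uses no self-duality. It does not determine the universality class.

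---

What replaces a first-order transition once disorder has rounded it? Following Imry and Wortis and Hui and Berker [1], Aizenman and Wehr [2] proved that random bonds make the energy density continuous in two dimensions. Their theorem does not say that a length scale diverges, nor does it exclude an intermediate phase.

The $N$-color Ashkin-Teller (AT) model is a standard test case, since its pure transition is first order for $N\ge3$ [3]. Bellafard, Katzgraber, Troyer and Chakravarty [4] simulated $N=3$ with binary disorder and reported a critical point with $\nu$ between $0.53$ and $0.79$. Larger simulations [5] favor Ising exponents with logarithmic corrections, as does the perturbative renormalization group [6]. Scattering theory yields a line of fixed points [7], but takes scale invariance as its starting point.

The closest rigorous result is due to Chayes and Shtengel [8]. They proved that the random-bond Potts model has zero magnetization and infinite susceptibility at a self-dual point, leaving open the possibility of a critical phase. Chayes, Chayes, Fisher and Spencer [9] bounded a finite-size length in disordered systems and related it to the true correlation length for Ising ferromagnets. Quantitative forms of rounding appear in Ref. [10].

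None of these results establishes criticality of the AT model. For $N\ge3$ its Hamiltonian is not self-dual, and a circuit in one color does not screen the other colors. We get around both difficulties with an entropy inequality that compares free and wired boundary conditions.

The Hamiltonian on the square lattice, in temperature units, is

$$
\mathcal H=-\sum_{e=\langle x,y\rangle}\Big(J_e\sum_{\alpha=1}^N s_x^\alpha s_y^\alpha+g\sum_{\alpha<\beta}s_x^\alpha s_y^\alpha s_x^\beta s_y^\beta\Big), \tag{1}
$$

with $s_x^\alpha=\pm1$, $g>0$ and $J_e=J+\zeta_e$. The $\zeta_e$ are independent, identically distributed, bounded and not constant. Binary disorder is $\zeta_e=\pm\Delta/2$ with equal probabilities. We vary $J$ and write $[\cdots]$ for the disorder average. Throughout,

$$
J>J_0:=(N-1)g-\zeta_{\min}.
$$

Up to its endpoint, this is the condition for the cluster embedding used in Ref. [5].

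Let $m=[\langle s_0^1\rangle^+]$ be the spontaneous magnetization. We assume that the transition lies in our range:

$$
m(J)=0\quad\text{for some }J>J_0. \tag{2}
$$

By Griffiths' inequalities, $m$ is nondecreasing and $J_c=\sup\{J>J_0:m(J)=0\}$ is finite.

For binary disorder, (2) holds whenever

$$
e^{4(N-1)g}<1+e^{-2\Delta}. \tag{3}
$$

Indeed, freezing the other colors to $+1$ bounds $m$ by the magnetization of an Ising model with couplings $K_e=J_e+(N-1)g$. Its averaged Fortuin-Kasteleyn measure is dominated by independent percolation of density $1-[e^{-2K_e}]$, which by (3) is below $1/2$ near $J_0$. Condition (3) allows every $\Delta$ when $g$ is small. With each pair of colors counted once, as in the embedding formula of Ref. [4], it includes their parameters $N=3$, $(g,\Delta)=(0.05,0.2)$.

We use two infinite-volume correlation functions.

- $G_+(x,y)=\langle s_x^1s_y^1\rangle$ is the spin correlation with free boundary conditions.
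- $G_-(x,y)$, for dual sites, is the disorder correlation. It is the factor by which the plus partition function changes when the color-1 bond product is reversed on the edges crossed by a dual path from $x$ to $y$.

Write $G_\pm(r)$ for separation $r$ along an axis, and set

$$
\kappa_\pm=-\lim_{r\to\infty}\frac{[\ln G_\pm(r)]}{r},\qquad
\frac1{\xi_\pm}=-\lim_{r\to\infty}\frac{\ln[G_\pm(r)]}{r}.
$$

The limits exist by subadditivity, and $\kappa_\pm\ge1/\xi_\pm$. Here $\kappa_+$ is the inverse correlation length of a typical sample, $\kappa_-$ is the interface tension, and $\xi_\pm$ are the averaged correlation lengths. On the $L\times L$ torus let $m_L=[\langle|L^{-2}\sum_xs_x^1|\rangle]$, the magnetization measured in Ref. [4].

The positive constants $c,C$ may change from line to line. They depend only on $N$, $g$, the disorder law, and a compact interval of $J$ in $(J_0,\infty)$.

**Theorem.** *Assume (2), and put $t=|J-J_c|$.*

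*(i) The transition is sharp: $\xi_+<\infty$ for $J_0<J<J_c$, and $\xi_-<\infty$ for $J>J_c$.*

*(ii) Both $\kappa_+$ and $\kappa_-$ vanish at $J_c$ and tend to zero as $J\to J_c$.*

*(iii) For small $t>0$,*

$$
\xi_\pm\ge \frac{c\,t^{-1/2}}{\ln(1/t)}.
$$

*At $J_c$, $[G_\pm(r)]\ge\exp(-Cr^{2/3}\ln^{4/3}r)$ for all $r\ge2$.*

*(iv) For $L\ge3$, $\;0\le d\ln m_L/dJ\le CL\sqrt{\ln L}$.*

Parts (i)-(iii) are the main result. Part (iv) adapts Ref. [9] to the observable and control parameter of Ref. [4].

We begin with a cluster representation, a variant of those known for two colors [11]. Let $\chi_e^\alpha$ indicate that the color-$\alpha$ spins agree across $e$. Up to a constant,

$$
-\mathcal H=\sum_e\Big(2\big(J_e-(N-1)g\big)\sum_\alpha\chi_e^\alpha+4g\sum_{\alpha<\beta}\chi_e^\alpha\chi_e^\beta\Big).
$$

Give each term its own bond variable $\eta_b\in\{0,1\}$. A single bond $b=(e,\alpha)$ has weight $v_b=e^{2(J_e-(N-1)g)}-1$, and a pair bond $b=(e,\alpha\beta)$ has weight $v_b=e^{4g}-1$. Let $\omega^\alpha$ be the set of edges carrying an open bond that involves color $\alpha$. Summing over the spins gives

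$$
\phi(\eta)\propto\prod_bv_b^{\eta_b}\prod_\alpha2^{k(\omega^\alpha)}, \tag{4}
$$

where $k$ counts clusters. Given $\eta$, the clusters carry independent signs.

Let $|x|$ be the maximum norm and $\Lambda_n=\{|x|\le n\}$. Superscripts $0$ and $1$ denote free and wired boundary conditions.

As a function of $\eta$, $k(\omega^\alpha)$ is the cluster count of a graph with parallel edges, so it is supermodular. Hence (4) satisfies the FKG lattice condition, with the usual consequences [12]:

- The measure and its conditionings on bond values are positively associated, and they increase with those values and with the weights.
- Given the bonds outside a box, the law inside lies between the free and wired laws.

The measure also has *finite energy*: every conditional probability that $b$ is open lies between $v_b/(v_b+4)$ and $v_b/(v_b+1)$. By Harris' inequality, the averaged measure $[\phi]$ is positively associated too.

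We treat order and disorder together, using a sign $\sigma$. The $\sigma$-edges of color $\alpha$ are the edges of $\omega^\alpha$ if $\sigma=+$, and the duals of the remaining edges if $\sigma=-$. We identify an edge with its dual. The dual boundary of a box consists of the dual sites just outside it.

In a box, let $\mu$ be the measure that favors $\sigma$-edges and $\rho$ the one that opposes them:

$$
(\mu,\rho)=(\phi^1,\phi^0)\ \text{ if }\sigma=+,\qquad(\mu,\rho)=(\phi^0,\phi^1)\ \text{ if }\sigma=-.
$$

Then $G_\sigma(x,y)$ is the increasing infinite-volume limit of $\rho(x\leftrightarrow y)$, the probability of a connection by $\sigma$-edges of color 1. For $\sigma=-$, this holds because the reversed constraints can be satisfied exactly when no open cycle of the wired graph separates $x$ from $y$.

For a function $f$ of $\omega=(\omega^\alpha)$, define

$$
I_e(f)=\phi(f\mid\text{all bonds on }e\text{ open})-\phi(f\mid\text{all bonds on }e\text{ closed}).
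$$

This does not depend on the weights on $e$.

**Lemma 1.** *If $f$ is increasing and $b$ is a bond on $e$, then*

$$
0\le\operatorname{Cov}(f,\eta_b)\le I_e(f)\le C\sum_\alpha\operatorname{Cov}(f,\eta_{e,\alpha}).
$$

*Proof.* The conditional mean of $f$ given the bonds on $e$ is an increasing function of the set of colors open on $e$. Its oscillation is $I_e(f)$, which gives the first two inequalities.

Now open the $N$ single bonds successively, keeping the pair bonds closed. Some step, say $\alpha$, raises this mean by at least $I_e(f)/N$. By positive association, $\operatorname{Cov}(f,\eta_{e,\alpha})$ is at least the mean conditional covariance given the other bonds on $e$. By finite energy, the latter is at least $cI_e(f)$. ∎

In particular,

$$
cI_e(f)\le\partial\phi(f)/\partial J_e\le CI_e(f). \tag{5}
$$

Moreover, for small $\delta$, multiplying *all* weights by $e^{\sigma\delta}$ moves $\phi(f)$ no further than replacing $J$ by $J+\sigma C\delta$. To see this, use the weights $e^{\sigma u}v_b(J+\sigma C(\delta-u))$ for $0\le u\le\delta$. By Lemma 1, $\sigma\phi(f)$ is nonincreasing in $u$ when $C$ is large.

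The randomness of the bonds is needed only in the next two lemmas. Let $\zeta_e'$ be an independent copy of $\zeta_e$. To *raise* $e$ is to replace $\zeta_e$ by $\max(\zeta_e,\zeta_e')$. This multiplies its law by $1+\psi(\zeta_e)$, where

$$
\psi(u)=\Pr(\zeta<u)-\Pr(\zeta>u),\qquad|\psi|\le1,\qquad[\psi]=0.
$$

**Lemma 2** (after Ref. [9]). *Let $f$ be a nonzero monotone function of $\omega$, with $0\le f\le1$, on a graph with $E$ edges. Then $P=[\phi(f)]$ satisfies*

$$
|d\ln P/dJ|\le C\sqrt{E\ln(1/P)}.
$$

*Proof.* By (5), raising $e$ changes $P$ by at least $c[|I_e(f)|]$, with the same sign for every $e$. Hence $|dP/dJ|\le C|[\phi(f)\Psi]|$, where $\Psi=\sum_e\psi(\zeta_e)$. The inequalities of Jensen and Hoeffding give, for real $\lambda$,

$$
\exp\big(\lambda[\phi(f)\Psi]/P\big)\le[e^{\lambda\Psi}]/P\le e^{\lambda^2E/2}/P.
$$

Optimizing over $\lambda$ proves the claim. ∎

The next statement is the Aizenman-Wehr theorem [2] in our setting. We include a proof that covers binary disorder.

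**Lemma 3.** *In $\Lambda_n$, $\;\sum_b[\phi^1(\eta_b)-\phi^0(\eta_b)]=o(n^2)$.*

*Proof.* In $\Lambda_L$ put $a_e^L=\sum_\alpha(\phi^1-\phi^0)(\eta_{e,\alpha})$. This decreases to a stationary field $a_e\ge0$ as $L\to\infty$.

Apply Lemma 1 under $\phi^0$ to the increasing function $f=\phi^1/\phi^0$. It shows that $a_e^L$ is comparable to $I_e(f)$, which bounds the wired-free difference of every bond on $e$. So it suffices to prove $[a_e]=0$. The comparison also shows that varying $\zeta_e$ changes $a_e^L$ by a bounded factor, since only the normalization of $f$ changes.

Let $\Gamma=\ln(Z^1/Z^0)$, where $Z^{0},Z^{1}$ normalize (4) in $\Lambda_L$, and let $n<L$. Deleting the edges that leave $\Lambda_n$ changes $\Gamma$ by $O(n)$ and makes it independent of the couplings inside. Thus $\Gamma$ varies by at most $Cn$ as a function of those couplings.

Raise each edge of $\Lambda_n$ independently with probability $p$, and denote the resulting average by $[\cdots]_p$. Since $\partial\Gamma/\partial J_e\ge2a_e^L$,

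$$
\frac{d}{dp}[\Gamma]_p\ge c\sum_{e\subset\Lambda_n}[a_e]_p .
$$

For $p\le u/n$, the density of the new disorder law has second moment at most $e^{Cu^2}$. By the $L^2$ ergodic theorem and Cauchy-Schwarz, the sum is then $8n^2[a_e]+o(n^2)$, uniformly in $p$. Integrating up to $p=u/n$ gives $u[a_e]\le C$. Since $u$ is arbitrary, $[a_e]=0$. ∎

We now compare boundary conditions. The idea of weighing the volume of a disagreement against the cost of cutting it comes from the random-field Ising model [13]. Here the cost is nonlocal, and we measure it by counting clusters.

Let $\rho_\delta$ be $\rho$ with all weights multiplied by $e^{\sigma\delta}$, where $\delta\ge0$. For bond configurations $X,Y$, call an edge a *defect* if, in some color, it is a $\sigma$-edge of $X$ but not of $Y$. For a set $S$ of edges:

- $V(S)$ is the number of defects in $S$.
- $K(S)$ is the number of $\sigma$-clusters of $Y$, summed over colors, that touch a defect in $S$ and also touch either a defect outside $S$ or the boundary.
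- $X^S,Y^S$ equal $X,Y$ off $S$. On $S$ they are $\min(X,Y),\max(X,Y)$ if $\sigma=+$, and the reverse if $\sigma=-$.

We write $D(\cdot\|\cdot)$ for relative entropy.

**Lemma 4.** *Fix the disorder. Any two laws for $X$ and $Y$ admit a coupling such that, for every $S$,*

$$
D(Y^S\|\rho_\delta)+\delta\,\mathbb EV(S)\le D(X\|\mu)+D(Y\|\rho_\delta)+\mathbb EK(S). \tag{6}
$$

*Proof.* Order the bonds. Sample $X_b$ and $Y_b$ from their respective conditional laws given their own earlier bonds, using one common uniform variable. This is the coupling used in transport proofs of the four functions theorem [14].

If the two conditional probabilities are $p,q$, then $\min(X_b,Y_b)$ and $\max(X_b,Y_b)$ have conditional probabilities $\min(p,q)$ and $\max(p,q)$. Given both pasts, the sum of the two binary entropies is therefore unchanged by the exchange. Conditioning reduces entropy, so the chain rule gives, for Shannon entropies,

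$$
\operatorname{Ent}(X^S)+\operatorname{Ent}(Y^S)\ge\operatorname{Ent}(X)+\operatorname{Ent}(Y).
$$

Since $D(X^S\|\mu)\ge0$, it remains to prove

$$
\frac{\mu(X^S)\rho_\delta(Y^S)}{\mu(X)\rho_\delta(Y)}\ge e^{\delta V(S)}\,2^{-K(S)}. \tag{7}
$$

Each exchanged bond contributes a factor $e^\delta$, and each defect in $S$ carries at least one such bond.

For the cluster factors, first take $\sigma=+$ and fix a color. Let $P,Q$ be its edge sets in $X,Y$, and put $F=(P\setminus Q)\cap S$ and $F'=(P\setminus Q)\setminus S$. Its edge set in $Y^S$ is $Q\cup F$. Its edge set in $X^S$ is contained in $P\setminus F$, and so has at least as many clusters as $P\setminus F$. Because $P\setminus F\subset Q\cup F'$, supermodularity gives

$$
k^1(P\setminus F)-k^1(P)\ge k^1(Q\cup F')-k^1(Q\cup F'\cup F).
$$

Among the clusters of $Q$ touched by $F$, adding $F'$ and wiring the boundary can identify only clusters counted in $K(S)$. If this color has $K_\alpha$ such clusters, the right side is at least $k^0(Q)-k^0(Q\cup F)-K_\alpha$. Summing over colors proves (7).

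For $\sigma=-$, put $F=(Q\setminus P)\cap S$. The new edge sets are $P\cup F$ and a subset of $Q\setminus F$, so it suffices to consider transferring $F$ from $Q$ to $P$. This preserves $|P|+|Q|$. By Euler's formula, the change in $k^0(P)+k^1(Q)$ equals the change in the dual cluster counts, with free and wired interchanged. The preceding estimate applies on the dual graph. ∎

Let $A(r,R)$ be the event that a $\sigma$-path of color 1 joins $\{|x|\le r\}$ to $\{|x|\ge R\}$. From now on $\mu,\rho$ are measures in $\Lambda_{4n}$, with $n\ge2$, and $A_n=A(n,2n)$.

**Lemma 5.** *Let $M\ge0$ be an integer. Let $h\ge0$ be a function on the sites (dual sites if $\sigma=-$) that vanishes for $|x|\le n$, exceeds $2M$ for $|x|\ge2n$, and changes by at most 1 along an edge. Let $B$ be the event that $h$ varies by at most 1 on every $\sigma$-cluster of every color. For small $\delta>0$ and every disorder realization,*

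$$
\mu_J(A_n)\,\rho_{J+\sigma\delta}(B)\le n^Ce^{-c\delta M}. \tag{8}
$$

*Here the subscripts give the value of the control parameter.*

*Proof.* The event $B$ is preserved by removing $\sigma$-edges. By the remark after (5), we may replace $\rho_{J+\sigma\delta}$ by the tilted measure $\rho_\delta$, after reducing $\delta$ by a constant factor.

Apply Lemma 4 with $X\sim\mu(\cdot\mid A_n)$ and $Y\sim\rho_\delta(\cdot\mid B)$. The two relative entropies on the right of (6) add up to $W=-\ln\big(\mu(A_n)\rho_\delta(B)\big)$. Let $S_j$ consist of the edges with an endpoint at height $h\le2j$, and put $V_j=\mathbb EV(S_j)$.

For $j<M$, a cluster of $Y$ touching $S_j$ stays at height at most $2j+2$. It misses the boundary, and every defect it touches belongs to $S_{j+1}$. A defect touches at most $2N$ clusters, so (6) gives

$$
\delta V_j\le W+2N(V_{j+1}-V_j). \tag{9}
$$

Next follow a self-avoiding path realizing $A_n$ in $X$, and mark its edges that are not color-1 $\sigma$-edges of $Y$. Between marks it stays in one cluster of $Y$. The $i$th marked edge therefore starts at height at most $2i-1$, and at least $M$ marks are needed to exceed height $2M$. Thus $V_j\ge j$ for $j\le M$.

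By (9), $V_j-W/\delta$ grows by a factor of at least $1+\delta/2N$ at each step. If $j_0=\lceil W/\delta\rceil+1\le M$, this quantity is at least 1 at $j_0$, and

$$
(1+\delta/2N)^{M-j_0}\le V_M\le Cn^2.
$$

In this case, and trivially if $j_0>M$, we obtain $\delta M\le W+C\ln n$. ∎

With these tools we first locate the transition. Put $p_\sigma(n,J)=[\mu_J(A_n)]$ and $p_*=16^{-25}$. We say that *criterion $\sigma$* holds at $J$ if $p_\sigma(n,J)<p_*$ for some $n$. This is an open condition on $J$.

Criterion $\sigma$ implies exponential decay of averaged $\sigma$-connections. To see this, cover the plane by translates of $\Lambda_n$ centered on $2n\mathbb Z^2$. A path to distance $r$ visits a self-avoiding chain of $k=r/2n-O(1)$ adjacent cells, diagonals allowed, in each of which the translate of $A_n$ occurs. There are $O(8^k)$ chains. Each contains $k/25$ cells whose translates of $\Lambda_{4n}$ are disjoint. Comparison of boundary conditions and independence of the disorder bound the probability by $C8^kp_*^{k/25}=C2^{-k}$.

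Thus criterion $+$ implies $\xi_+<\infty$ and $m=0$. Criterion $-$ implies $\xi_-<\infty$. It also implies $m>0$, because by Borel-Cantelli only finitely many dual circuits surround the origin.

We need two published results.

*Crossing theorem* [15]. For each $\lambda\ge1$ there is an increasing homeomorphism $\varphi_\lambda$ of the unit interval with the following property. Take any positively associated bond percolation on $\mathbb Z^2$ that is invariant under the lattice symmetries. If a $2\lambda\ell\times2\ell$ rectangle is crossed in its short direction with probability $q$, then it is crossed in its long direction with probability at least $\varphi_\lambda(q)$.

*Influence theorem* [16]. Consider an event of probability $q$ determined by finitely many independent uniform variables. Let $i_j$ be the probability that the other variables leave it undecided when the $j$th is withheld. Then $\sum_ji_j\ge cq(1-q)\ln(1/\max_ji_j)$, with $c$ universal.

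*Proof of (i).* We show that, for sufficiently close $J_1<J_2$ above $J_0$,

$$
\text{criterion $+$ holds at }J_1\quad\text{or}\quad\text{criterion $-$ holds at }J_2. \tag{10}
$$

We use a sharp-threshold argument [17], with Lemma 5 handling the boundary conditions. Put $\bar J=(J_1+J_2)/2$ and $\delta=(J_2-J_1)/4$. Work on a torus of side $10n$, with $n\gg\ell\gg1$.

The averaged law of $\omega^1$ at $\bar J$, lifted periodically to $\mathbb Z^2$, satisfies the crossing theorem. Consider the four $8\ell\times2\ell$ rectangles forming the annulus between radii $2\ell$ and $4\ell$. If their short crossing probability is at least $1/2$, four long crossings produce an open circuit with probability at least $c$. Otherwise, all four short crossings are absent with probability at least $1/16$. In either case, for one sign $\sigma$,

$$
q_j(u):=[\phi_{\bar J-\sigma u}(A(j,6\ell-j))]\le1-c
$$

for $\ell\le j\le2\ell$ and $0\le u\le\delta$.

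Let $\iota_e=[|I_e|]$ for this event. By (5), $-q_j'\ge c\sum_e\iota_e$. Generate the disorder from uniform variables, and then generate the bonds sequentially from further uniforms. The resulting configuration is monotone in each variable.

By (5), the influence of $\zeta_e$ is at most $C\iota_e$. The influence of the uniform for a bond $b$ on $e$ is the mean difference between the conditional probabilities of the event with $b$ open and closed, given the earlier bonds. Finite energy bounds it by $C$ times the absolute mean conditional covariance with $\eta_b$. By positive association and Lemma 1, this is also at most $C\iota_e$. The influence theorem gives

$$
\sum_e\iota_e\ge cq_j\ln\big(c/\max_e\iota_e\big). \tag{11}
$$

To bound the maximum we average over translations, in the spirit of Ref. [18]. Let $k=\lceil\ell^{1/3}\rceil$. Every translate of the event by $|z|\le k$ lies between the events with indices $j-k$ and $j+k$. Translation invariance and finite energy give $|\iota_e-\iota_{e+z}|\le C(q_{j+k}-q_{j-k})$. Hence

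$$
\max_e\iota_e\le k^{-2}\sum_e\iota_e+C(q_{j+k}-q_{j-k}).
$$

The differences $q_{j+k}-q_{j-k}$ are nonnegative and sum to at most $2k$, so at most $2k^2$ of them exceed $1/k$. For every other $j$, either $\sum_e\iota_e\ge k$ or $\max_e\iota_e\le C/k$. Using (11) in the second case, both give $-q_j'\ge cq_j\ln\ell$.

The average $\bar q$ over $j$ therefore obeys $-\bar q\,'\ge c(\bar q-C/k)\ln\ell$. It follows that

$$
q_\ell(\delta)\le\bar q(\delta)\le C\ell^{-\gamma},
$$

with $\gamma=\min(c\delta,1/3)$ independent of $n$ and $\ell$.

Choose $n=\lceil\ell^{1+\gamma/3}\rceil$. A union bound over colors and over translates by $\ell\mathbb Z^2$ shows that, at $\bar J-\sigma\delta$, the box $\Lambda_{4n}$ contains a $\sigma$-cluster of diameter at least $6\ell$ with averaged probability at most $C\ell^{-\gamma/3}$. The same bound holds under $\rho$, by comparison with the torus.

Apply Lemma 5 with $h(x)=\max(|x|-n,0)/6\ell$ and $M=\lceil n/12\ell\rceil-1$. We obtain

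$$
p_\sigma(n,\bar J-2\sigma\delta)\le C\ell^{-\gamma/3}+n^Ce^{-c\delta M}.
$$

For large $\ell$ this is below $p_*$, which proves (10).

If $J<J_c$, apply (10) with $J=J_1<J_2<J_c$. Since $m(J_2)=0$, criterion $+$ holds at $J$. In the same way, criterion $-$ holds for every $J>J_c$. ∎

Both criteria are open conditions, so neither can hold at $J_c$:

$$
p_\sigma(n,J_c)\ge p_*\quad\text{for both signs and all }n. \tag{12}
$$

This bound concerns favorable boundary conditions, and it also holds at a first-order transition. To obtain criticality we must transfer it to the opposing boundary conditions.

*Proof of (ii).* Suppose that $\kappa_\sigma(J_c)>0$. The function $d(x,y)=-\ln G_\sigma(x,y)$ is stationary, satisfies the triangle inequality by FKG, and is at most $C|x-y|$ by finite energy. By the subadditive ergodic theorem, its growth rates define a deterministic seminorm. Lattice symmetry and convexity bound this seminorm below by $\kappa_\sigma|x-y|$.

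Approximate sites by a grid of spacing $\lfloor\varepsilon n\rfloor$, with $\varepsilon$ small and fixed. Only boundedly many pairs of grid points are involved. Hence, with disorder probability tending to one, $d(x,y)\ge\kappa_\sigma n/2$ whenever $|x|\le n$ and $2n\le|y|\le2n+1$. Summing over pairs gives

$$
\rho(A_n)\le e^{-\kappa_\sigma n/3} \tag{13}
$$

with probability tending to one.

The same bound holds in the infinite-volume limit of $\rho$, which therefore has no infinite $\sigma$-cluster. Let $\theta(R)$ be the averaged probability, in that limit, that a given site lies in a $\sigma$-cluster of color 1 with diameter at least $R$. Then $\theta(R)\to0$.

Apply Lemma 4 with $\delta=0$, $X\sim\mu$ and $Y\sim\rho$. The sequential coupling is now ordered. By Lemma 3, the total number of defects has averaged expectation $o(n^2)$.

Let $S_r$ be the edge set of $\Lambda_r$, for $2n\le r<3n$. A cluster counted in $K(S_r)$ contains a site with $|x|=r$, or $|x|=r+\frac12$ in the dual case. If its diameter is less than $R$, it is counted for at most $R$ values of $r$, and we charge it to a defect that it touches. Otherwise we charge it to that site. This gives

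$$
\frac1n\sum_r[\mathbb EK(S_r)]\le R\,o(n)+Cn\theta(R).
$$

Letting first $n$ and then $R$ grow shows that the left side is $o(n)$.

If $X\in A_n$, then $Y^{S_r}\in A_n$. Restricting relative entropy to this event and its complement, and using (6), we find

$$
\mu(A_n)\ln\frac1{\rho(A_n)}\le\ln2+D(Y^{S_r}\|\rho)\le\ln2+\mathbb EK(S_r).
$$

Average over $r$ and the disorder. Together with (13), this gives $p_\sigma(n,J_c)\to0$, contradicting (12). Hence $\kappa_\sigma(J_c)=0$.

Finally, subadditivity and monotone convergence express $\kappa_\sigma$ as the infimum of $-[\ln\rho(x\leftrightarrow y)]/r$ over axial separations $r$ and finite boxes. Each of these functions is continuous in $J$. Thus $\kappa_\sigma$ is nonnegative and upper semicontinuous, so it tends to zero at $J_c$. ∎

*Proof of (iii).* This time we build the height function from the correlations themselves. Take $n$ large and $\rho=\rho_{J_c+\sigma\delta}$, and set

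$$
d(x,y)=-\ln\rho(x\leftrightarrow y),\qquad h(x)=\frac{\min_{|y|\le n}d(x,y)}{5\ln n}.
$$

By the triangle inequality and finite energy, $h$ changes by at most 1 along an edge. The expected number of pairs that are connected in some color and have $d>5\ln n$ is at most $Cn^4n^{-5}$. Hence $\rho(B)\ge1/2$.

By (12), $\mu_{J_c}(A_n)\ge p_*/2$ with disorder probability at least $p_*/2$. For such samples, Lemma 5 bounds every admissible $M$ by $C\delta^{-1}\ln n$. Some pair with $|y|\le n$ and $|x|\ge2n$ then has $d(x,y)\le C\delta^{-1}\ln^2n$. There are $O(n^4)$ pairs, so one deterministic pair satisfies

$$
[\rho(x\leftrightarrow y)]\ge\exp(-C\delta^{-1}\ln^2n).
$$

By Lemma 2, the square root of minus the logarithm of this probability is $Cn$-Lipschitz in $J$. Moving from $J_c+\sigma\delta$ to $J$ and passing to infinite volume gives a lower bound on $[G_\sigma(x,y)]$. Reflection and positive association give $[G_\sigma(r)]\ge[G_\sigma(x,y)]^2$ for $r=2|x-y|$. Thus, for some $r$ with $2n\le r\le12n$,

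$$
-\ln[G_\sigma(r)]\le C\delta^{-1}\ln^2n+Cn^2(t+\delta)^2. \tag{14}
$$

The sequence $[G_\sigma(r)]$ is supermultiplicative, so the left side is at least $r/\xi_\sigma$. Choosing $\delta=t$ and $n=\lceil t^{-3/2}\ln(1/t)\rceil$ proves the bound on $\xi_\sigma$.

At $t=0$, choose $\delta=(n^{-1}\ln n)^{2/3}$. The right side of (14) becomes $Cn^{2/3}\ln^{4/3}n$. Given any large distance $R$, the choice $n=\lfloor R/12\rfloor$ supplies a piece of length between $R/7$ and $R$. Repeat on the remainder until it is bounded. Supermultiplicativity and a geometric sum give the stated bound at distance $R$. ∎

*Proof of (iv).* Given $\omega$, the conditional mean of $|L^{-2}\sum_xs_x^1|$ is an increasing function of $\omega$. Indeed, merging clusters of sizes $a,b$ replaces an equal mixture of the contributions $\pm(a+b)$ and $\pm(a-b)$ by $\pm(a+b)$, and convexity applies. Also $m_L\ge[\langle(L^{-2}\sum_xs_x^1)^2\rangle]\ge L^{-2}$. Lemma 2 with $E=2L^2$ completes the proof. ∎

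Part (iv) bears directly on the scaling form used in Ref. [4],

$$
m_L\simeq L^{-\beta/\nu}\,\widetilde m\big((J-J_c)L^{1/\nu}\big).
$$

Between two fixed values of the argument, $\ln m_L$ changes by $O(L^{1-1/\nu}\sqrt{\ln L})$. For $\nu<1$ this tends to zero, forcing $\widetilde m$ to be constant. The value $\nu=0.79\pm0.02$ fitted at $(g,\Delta)=(0.05,0.2)$ therefore cannot be asymptotic. The two data sets with $g=0.1$ fall outside the sufficient condition (3), and the theorem applies to them only if (2) holds there.

We have not proved that $m(J_c)=0$, that the susceptibility diverges, or that critical correlations decay as a power. The exponents $1/2$ and $2/3$ in (iii) are not expected to be optimal. The results are compatible with both Ising behavior [5,6] and a line of fixed points [7].

In summary, under condition (2), any nonzero bounded bond disorder gives the $N$-color AT model a single transition at which the typical and averaged correlation lengths diverge and the interface tension vanishes continuously. In this sense, the criticality inferred numerically in Ref. [4] is a property of the infinite lattice model.

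---

[1] Y. Imry and M. Wortis, Phys. Rev. B **19**, 3580 (1979); K. Hui and A. N. Berker, Phys. Rev. Lett. **62**, 2507 (1989).

[2] M. Aizenman and J. Wehr, Commun. Math. Phys. **130**, 489 (1990).

[3] G. S. Grest and M. Widom, Phys. Rev. B **24**, 6508 (1981); E. Fradkin, Phys. Rev. Lett. **53**, 1967 (1984); R. Shankar, Phys. Rev. Lett. **55**, 453 (1985).

[4] A. Bellafard, H. G. Katzgraber, M. Troyer, and S. Chakravarty, arXiv:1207.1080.

[5] Q. Zhu, X. Wan, R. Narayanan, J. A. Hoyos, and T. Vojta, arXiv:1504.00408.

[6] G. N. Murthy, Phys. Rev. B **36**, 7166 (1987); J. Cardy, J. Phys. A **29**, 1897 (1996).

[7] Y. Makoudi and G. Delfino, arXiv:2605.29810.

[8] L. Chayes and K. Shtengel, arXiv:cond-mat/9811203.

[9] J. T. Chayes, L. Chayes, D. S. Fisher, and T. Spencer, Phys. Rev. Lett. **57**, 2999 (1986); Commun. Math. Phys. **120**, 501 (1989).

[10] P. Dario, M. Harel, and R. Peled, arXiv:2101.01711; Z.-Y. Su and X. Sun, arXiv:2612.07742.

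[11] L. Chayes and J. Machta, Physica A **239**, 542 (1997); C.-E. Pfister and Y. Velenik, J. Stat. Phys. **88**, 1295 (1997).

[12] G. Grimmett, *The Random-Cluster Model* (Springer, 2006), Chaps. 2-4.

[13] M. Aizenman and R. Peled, arXiv:1808.08351; J. Ding and J. Xia, Invent. Math. **224**, 999 (2021); M. Aizenman, M. Harel, and R. Peled, arXiv:1907.06459.

[14] N. Gozlan, C. Roberto, P.-M. Samson, and P. Tetali, arXiv:1905.04038; B. A. Slomka, arXiv:2008.00738.

[15] L. Köhler-Schindler and V. Tassion, Duke Math. J. **172**, 809 (2023), arXiv:2011.04618, Theorem 1.

[16] J. Bourgain, J. Kahn, G. Kalai, Y. Katznelson, and N. Linial, Israel J. Math. **77**, 55 (1992), in the form given by G. R. Grimmett, S. Janson, and J. R. Norris, arXiv:1207.1780, Sec. 2.

[17] B. T. Graham and G. R. Grimmett, Ann. Probab. **34**, 1726 (2006); V. Beffara and H. Duminil-Copin, Probab. Theory Relat. Fields **153**, 511 (2012).

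[18] I. Benjamini, G. Kalai, and O. Schramm, Ann. Probab. **31**, 1970 (2003).
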